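\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[british]{babel}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{setting}[thm]{Setting}
\newtheorem*{notation*}{Notation}
\theoremstyle{remark}
\newtheorem{obs}[thm]{Remark}
\newtheorem*{obs*}{Remark}

\def\Chat{\widehat{\mathbb{C}}}
\def\CC{\mathbb{C}}
\def\DD{\mathbb{D}}
\def\JJ{\mathcal{J}(f)}
\def\FF{\mathcal{F}(f)}
\def\dhat{\widehat{\partial}}
\renewcommand{\setminus}{\smallsetminus}

\title{Harmonic measure on Fatou components. An elementary approach}
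\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ferreira and Jov\'e showed that, for a map which is meromorphic outside a closed countable set, the universal covering of each Fatou component has radial limits almost everywhere, and that the resulting harmonic measure has full support. We give a short proof which rests on the theorems of Montel and Picard and on the boundary behaviour of bounded holomorphic functions. Rational and transcendental maps are treated together, and no use is made of the five islands theorem, Hausdorff dimension or potential theory.
\end{abstract}
\maketitle

\section{Introduction}

Let $f$ be a map in class $\mathbb{K}$, that is, a function which is meromorphic outside a closed countable subset of the Riemann sphere $\Chat$ (see Sect.~\ref{subsect-iteration}). Rational maps, transcendental entire and meromorphic functions, and their compositions are all of this kind. The iterates $f^n$ are defined and normal on a maximal open set, the \emph{Fatou set} $\FF$, whose connected components are the \emph{Fatou components}. The remaining points form the \emph{Julia set} $\JJ$.

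To study $f$ on the boundary of a Fatou component $U$ from an ergodic point of view, one transports the normalized Lebesgue measure $\lambda$ of the unit circle to that boundary, using the radial limits of a universal covering $\pi\colon\DD\to U$ (see e.g.\ \cite{DM91}). For a general multiply connected domain these limits may fail to exist almost everywhere. Even when they exist, the measure may miss a relatively open part of the boundary. Ferreira and Jov\'e proved that neither problem occurs for Fatou components. This is the main theorem of \cite{FJ25}, on which their study of boundary dynamics is built, and our purpose is to give a simpler proof of it.

We write $\dhat U$ for the boundary of $U$ in $\Chat$, and $\partial U$ for the same set with the singularities of $f$ removed.

\begin{maintheorem}{\bf (Harmonic measure with full support, {\normalfont\cite[Thm.~A]{FJ25}})}\label{thmA}
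Let $U$ be a Fatou component of a map $f\in\mathbb{K}$, and let $\pi\colon\DD\to U$ be a universal covering. Then the following hold.
\begin{enumerate}[label={\normalfont(\alph*)}]
\item For $\lambda$-almost every $\xi\in\partial\DD$, the limit $\pi^*(\xi)\coloneqq\lim_{t\to1^-}\pi(t\xi)$ exists and lies in $\partial U$. Thus $U$ has a harmonic measure based at $\pi(0)$, given on Borel sets $A\subset\Chat$ by
\[\omega_U(A)\coloneqq\lambda\big((\pi^*)^{-1}(A)\big).\]
\item The support of $\omega_U$ is $\dhat U$.
\end{enumerate}
\end{maintheorem}

The proof in \cite{FJ25} depends on the type of map. For rational maps it appeals to uniform perfectness (see e.g.\ \cite{MR92}), and for entire functions and self-maps of $\CC^*$ to the results on multiply connected Fatou components in \cite{Bak84,Bak87,BRS13}. For the other maps, the Ahlfors five islands theorem and a construction of Stallard \cite{Sta94} give a conformal iterated function system in $\JJ$. Hence $\JJ$ has positive Hausdorff dimension, and so positive logarithmic capacity, and a theorem of Nevanlinna \cite{Nev70} gives (a). Part (b) then takes two further arguments, according to whether or not $U=\FF$.

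The literature allows one to shorten this route. Rempe \cite[Sect.~2]{Rem09} proves that the dimension is positive near each point of the Julia set, for all Ahlfors islands maps at once. Bergweiler \cite{Ber00} gives an elementary proof of a weaker islands theorem, which suffices for many applications. One still needs an islands theorem to produce univalent inverse branches, a dimension estimate, and the potential theory which leads from dimension to (a) and (b).

Our proof needs none of these. It has three steps.
\begin{itemize}
\item Take four disjoint closed disks centred on $\JJ$. By the theorems of Montel and Picard, each of them covers two of the four under some iterate (Lemma~\ref{lemma-cover}).
\item Choosing preimages arbitrarily, we double finite subsets of $\JJ$ again and again, while the geometric mean of the distances from any point to the others stays bounded below (Prop.~\ref{prop-spread}).
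\item These sets give a holomorphic function $h$ on $\DD$ which is bounded away from zero and satisfies $\big||h|-|\pi|\big|\leq1$ (Lemma~\ref{lemma-h}). Then (a) holds because $\pi$ is the quotient of the bounded functions $\pi/h$ and $1/h$, and (b) is the maximum principle for $1/h$.
\end{itemize}

\begin{obs*}
Several of the ideas have precedents. The closest is the work of Bergweiler and Nicks \cite[Sect.~3]{BN14} on entire quasiregular maps. They use an analogue of Montel's theorem to find domains which cover one another under a rescaling of the map, and deduce from the separation of preimages that backward orbits have closures of positive Hausdorff measure for a suitable gauge, and hence of positive capacity. Bounding the dimension of a Julia set from below by means of a Lipschitz constant goes back to Garber \cite{Gar78}; see also \cite{Ber13}. Products of mutual distances come from Fekete's transfinite diameter (see \cite[Sect.~5.5]{Ran95}). The construction of $h$ is a discrete form of the argument of Frostman and Nevanlinna that a function omitting a set of positive capacity has bounded characteristic \cite{Fro35,Nev70}. What is added here is the local use of the covering argument, with a separate iterate for each disk, the induction on products which replaces Hausdorff measure and capacity, and the derivation of both (a) and (b) from one function.
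\end{obs*}

\section{Iteration in class $\mathbb{K}$ and bounded holomorphic functions}

\subsection{Basic facts on iteration}\label{subsect-iteration}
We write $f\in\mathbb{K}$ if there is a closed countable set $E\subset\Chat$, possibly empty, such that $f$ is meromorphic in $\Omega\coloneqq\Chat\setminus E$ and extends meromorphically to no point of $E$. As usual, constants and M\"obius transformations are excluded. The class is invariant under M\"obius conjugation. Since $\Omega$ is connected, $f$ is an open map.

\begin{notation*}
The open set on which $f^n$ is defined is denoted by $\Omega_n$. It consists of the points $z$ with $z,f(z),\dots,f^{n-1}(z)\in\Omega$. We abbreviate $f^n(V\cap\Omega_n)$ to $f^n(V)$. The open Euclidean disk with centre $z$ and radius $r$ is $D(z,r)$.
\end{notation*}

We use two basic facts about iteration \cite[Thm.~A]{BDH01}. The first is that $f(\FF)\subset\FF$, so that preimages of points of $\JJ$ lie in $\JJ$. The second is that $\JJ$ is perfect, for which Remark~\ref{remark-perfect} gives a direct proof under the hypotheses of Theorem~\ref{thmA}.

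\subsection{Background from function theory}
Recall that a family of meromorphic functions on a domain is normal if its members omit three fixed values (Montel), and that a meromorphic function omits at most two values in any punctured neighbourhood of an isolated essential singularity (Picard). We also need the following textbook result.

\begin{thm}{\bf (Fatou, F.\ and M.\ Riesz, {\normalfont\cite[Thms.~11.32, 17.18]{Rud87}})}\label{thm-bounded}
Let $b\colon\DD\to\CC$ be bounded and holomorphic. Then its radial limit $b^*$ exists $\lambda$-almost everywhere, and $\sup_\DD|b|=\operatorname{ess\,sup}_{\partial\DD}|b^*|$. If $b\not\equiv0$, then $b^*\neq0$ $\lambda$-almost everywhere.
\end{thm}

\section{The main construction: spread subsets of the Julia set}

We begin with the substitute for the five islands theorem. It asks only that sets be covered, and not that they be covered univalently.

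\begin{lemma}{\bf (Covering two sets out of four)}\label{lemma-cover}
Let $f\in\mathbb{K}$, let $A_1,\dots,A_4\subset\Chat$ be pairwise disjoint compact sets, and let $V$ be a domain which meets $\JJ$. Then, for some $n\geq1$, the set $f^n(V)$ contains two of the $A_i$.
\end{lemma}

\begin{proof}
Suppose first that $V\not\subset\Omega_n$ for some $n\geq1$, and take the least such $n$. Then the open set $f^{n-1}(V)$ meets $E$. As $E$ is closed and countable, Baire's theorem shows that $f^{n-1}(V)$ contains an isolated point of $E$, which is an essential singularity of $f$. By Picard's theorem, $f^n(V)$ misses at most two points, so it contains two of the $A_i$.

Now suppose that all iterates are defined on $V$ and that the conclusion fails. Then each $f^n|_V$ omits three values taken from three different sets $A_i$. Let $M_n$ be the M\"obius transformation sending $0,1,\infty$ to these values. Their mutual spherical distances are bounded below independently of $n$, so the $M_n$ lie in a compact set of M\"obius transformations. The maps $M_n^{-1}\circ f^n$ omit $0,1,\infty$ on $V$, and form a normal family by Montel's theorem. Hence $\{f^n\}_n$ is normal on $V$, which is impossible because $V$ meets $\JJ$.
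\end{proof}

\begin{defi}{\bf (Spread sets)}
Let $c>0$. A set $X\subset\CC$ of $N$ points is \emph{$c$-spread} if
\[\prod_{y\in X\setminus\{x\}}|x-y|\geq c^{N-1}\qquad\text{for every }x\in X.\]
\end{defi}

\begin{prop}{\bf (Large spread sets in the Julia set)}\label{prop-spread}
Let $f\in\mathbb{K}$, and let $D\subset\CC$ be an open disk which meets $\JJ$. Then there is $c>0$ such that, for every $m\geq0$, the set $\JJ\cap D$ contains a $c$-spread set of $2^m$ points.
\end{prop}

\begin{proof}
Since $\JJ$ is perfect, there are open disks $D_1,\dots,D_4\subset D$, centred at points of $\JJ$, whose mutual distances are at least some $\delta>0$. By Lemma~\ref{lemma-cover}, for each $i$ there is $n_i\geq1$ such that $f^{n_i}(D_i)$ contains a set $B_i$ which is the union of two of the closed disks $\overline{D_1},\dots,\overline{D_4}$.

The map $f^{n_i}$ is open and $B_i$ is compact, so $B_i$ is covered by the images of finitely many closed disks contained in $D_i\cap\Omega_{n_i}$. The points of these disks which are mapped into $B_i$ form a compact set $K_i\subset D_i\cap\Omega_{n_i}$ with $f^{n_i}(K_i)=B_i$. As $f^{n_i}$ has no poles on $K_i$, its difference quotient extends continuously to $K_i\times K_i$. Hence there is $L\geq1$ such that
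\begin{equation}\label{eq-lip}
|f^{n_i}(x)-f^{n_i}(y)|\leq L|x-y|\qquad\text{for }x,y\in K_i,\quad i=1,\dots,4.
\end{equation}

Put $c\coloneqq\delta/L^2$. We show by induction on $m$ that each of the four sets $\JJ\cap D_i$ contains a $c$-spread set of $N=2^m$ points. For $m=0$, take the centre of $D_i$.

Assume that the claim holds for $m$, and fix $i$. In each of the two disks which make up $B_i$, choose a $c$-spread set of $N$ points of $\JJ$, and let $Y$ be the union of these two sets. The product of the distances from any point of $Y$ to the other $2N-1$ is at least $c^{N-1}\delta^N$. Now choose, for each point of $Y$, one preimage under $f^{n_i}$ in $K_i$. This gives a set $X\subset\JJ\cap D_i$ of $2N$ points. By \eqref{eq-lip}, every $x\in X$ satisfies
\[\prod_{y\in X\setminus\{x\}}|x-y|\geq\frac{c^{N-1}\delta^N}{L^{2N-1}}\geq c^{N-1}\Big(\frac{\delta}{L^2}\Big)^{N}=c^{2N-1}.\]
Thus $X$ is $c$-spread, and the induction is complete.
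\end{proof}

\section{Radial limits and harmonic measure. Theorem \ref{thmA}}

It is convenient to work in the following coordinates.

\begin{setting}\label{setting}
Let $U$ be a Fatou component of $f\in\mathbb{K}$, with $0\in\dhat U$ and $\infty\in\JJ$, and let $\pi\colon\DD\to U$ be a universal covering. In particular, $0\in\JJ$ and $\pi$ has no poles.
\end{setting}

\begin{lemma}{\bf (A zero-free companion of $\pi$)}\label{lemma-h}
In Setting~\ref{setting}, there are $\varepsilon>0$ and a holomorphic function $h\colon\DD\to\CC$ such that
\begin{equation}\label{eq-h}
|h|\geq\varepsilon\qquad\text{and}\qquad|\pi|-1\leq|h|\leq|\pi|+1.
\end{equation}
\end{lemma}

\begin{proof}
Proposition~\ref{prop-spread} gives $c>0$ and $c$-spread sets $X_m\subset\JJ\cap D(0,1)$ of $N=2^m$ points. Since $\pi$ omits $X_m$ and $\DD$ is simply connected, there is a holomorphic function $h_m$ on $\DD$ with
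\[h_m(z)^N=\prod_{x\in X_m}(\pi(z)-x).\]
The modulus of each factor lies between $|\pi(z)|-1$ and $|\pi(z)|+1$, and hence so does their geometric mean $|h_m(z)|$. In particular, the $h_m$ are locally uniformly bounded. A subsequence therefore converges to a holomorphic function $h$, which satisfies the second condition in \eqref{eq-h}.

For the first condition, fix $z\in\DD$, write $w=\pi(z)$, and let $d>0$ be the distance from $w$ to $\JJ\cap\CC$. If $x$ is a point of $X_m$ nearest to $w$, then $|x-y|\leq|x-w|+|w-y|\leq2|w-y|$ for all $y\in X_m$. Therefore
\[|h_m(z)|^N\geq|w-x|\prod_{y\in X_m\setminus\{x\}}\frac{|x-y|}{2}\geq d\,\Big(\frac c2\Big)^{N-1}.\]
Taking $N$-th roots and passing to the limit, we get $|h(z)|\geq c/2\eqqcolon\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Fix a point $p\in\dhat U\subset\JJ$ and an open neighbourhood $W$ of $p$. Conjugate $f$ by a M\"obius transformation which sends $p$ to $0$ and another point of $\JJ$ to $\infty$, and then by a dilation. This does not affect the statement, so we may assume that we are in Setting~\ref{setting} and that $D(0,3)\subset W$. With $h$ as in Lemma~\ref{lemma-h}, the holomorphic functions
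\[a\coloneqq\pi/h,\qquad b\coloneqq1/h\]
are bounded, by $1+1/\varepsilon$ and $1/\varepsilon$ respectively.

(a) By Theorem~\ref{thm-bounded}, the limits $a^*$ and $b^*$ exist and $b^*\neq0$ almost everywhere. Hence $\pi^*=a^*/b^*$ exists and is finite almost everywhere. For $w\in E\cap\CC$, the same theorem applied to $a-wb\not\equiv0$ shows that $\pi^*\neq w$ almost everywhere. Since $E$ is countable, $\pi^*\notin E$ almost everywhere.

Every radial limit lies in the closure of $U$, so it remains to exclude that $\pi^*(\xi)\in U$. In that case, take an evenly covered disk around $\pi^*(\xi)$. For $t$ close to $1$, the points $t\xi$ stay in a single sheet over this disk. If $\psi$ is the corresponding branch of $\pi^{-1}$, then $t\xi=\psi(\pi(t\xi))\to\psi(\pi^*(\xi))\in\DD$, contradicting $|\xi|=1$.

(b) By (a), the support of $\omega_U$ is contained in $\dhat U$. As $p$ and $W$ were arbitrary, it suffices to show that $\omega_U(W)>0$. Otherwise, $|\pi^*|\geq3$ almost everywhere, and \eqref{eq-h} gives $|b^*|\leq1/2$ almost everywhere. By Theorem~\ref{thm-bounded}, $|b|\leq1/2$ throughout $\DD$, that is, $|h|\geq2$. Using \eqref{eq-h} again, we find that $|\pi|\geq1$ throughout $\DD$. This is impossible, since $0$ is a boundary point of $U=\pi(\DD)$.
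\end{proof}

\begin{obs}{\em (Perfectness of the Julia set)}\label{remark-perfect}
No islands theorem enters through the perfectness of $\JJ$. Indeed, if a Fatou component is covered by $\DD$, then $\JJ$ contains a set $T$ of three points. The set $f^{-1}(T)\subset\JJ$ has at least four points: it is infinite by Picard's theorem if $E\neq\emptyset$, and it has at least $3d-(2d-2)\geq4$ points if $f$ is rational of degree $d\geq2$. Now apply Lemma~\ref{lemma-cover} to four singletons in $\JJ$. It shows that any domain which meets $\JJ$ contains two points of $\JJ$, so $\JJ$ has no isolated points.
\end{obs}

\begin{obs}{\em (Capacity)}
Although we did not need it, Proposition~\ref{prop-spread} shows that the transfinite diameter of $\JJ\cap\overline D$ is at least $c$. By the Fekete--Szeg\H{o} theorem \cite[Sect.~5.5]{Ran95}, transfinite diameter equals logarithmic capacity. Thus $\Chat\setminus U$ has positive capacity, which is the potential-theoretic form of the statement that $U$ has a harmonic measure.
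\end{obs}

\begin{obs}{\em (Maps of finite type)}
Ferreira and Jov\'e point out that their theorem extends to Epstein's maps of finite type, because these have the islands property. The present proof extends as well. Let $f\colon\Omega\to\Chat$, with $\Omega\subset\Chat$ open, be a non-elementary Ahlfors islands map with $k\geq3$ islands; see \cite[Sect.~2]{Rem09} for the definitions and for the perfectness of $\JJ$. Here the exterior of $\Omega$ and its iterated preimages belong to $\FF$. Hence, in the first case of the proof of Lemma~\ref{lemma-cover}, the domain $f^{n-1}(V)$ meets the boundary of $\Omega$, and the islands property shows that $f^n(V)$ misses at most $k-1$ points. So the lemma holds with $k+1$ sets in place of four. Using $k+1$ disks in Proposition~\ref{prop-spread}, and omitting the step about $E$ in the proof of (a), we obtain Theorem~\ref{thmA} with $\dhat U$ in place of $\partial U$.
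\end{obs}

\end{document}
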